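# The Minimal Antiproton Signal in the Hunt for Supersymmetric Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiproton limits on dark matter, and the visibility parameter $I_\phi$ of Profumo and Ullio, depend on an assumed shape of the cosmic-ray halo. We minimize the signal over all vertical shapes that reproduce given abundances of $^9$Be and radioactive $^{10}$Be. For a source that fills the halo evenly, we prove three results. If there is no wind and the diffusion coefficient does not decrease with height, the homogeneous slab gives exactly the smallest flux. If any non-decelerating wind is added, the flux is at least $2/3$ of the slab value, and this constant is optimal. If the diffusion coefficient is arbitrary, the infimum is the leaky-box value. The same data imply no upper bound. We obtain lower bounds on $I_\phi$ that hold across each class of models, extend them to dark matter profiles that fall with height, and give a conditional bound for three-dimensional transport.

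## 1. Introduction

Weakly interacting massive particles (WIMPs) annihilating in the Galactic halo inject antiprotons into the cosmic radiation. Profumo and Ullio [1] showed that this channel can outperform direct detection for neutralinos with large annihilation cross sections. They summarized its reach in the parameter

$$I_\phi=\int \frac{\phi_s^2}{\phi_b}\,dE , \tag{1.1}$$

where $\phi_s$ and $\phi_b$ are the signal and background fluxes. They used a single propagation model, and noted that their limits omit the associated uncertainty.

That uncertainty has since been studied within parametric families. The MIN, MED and MAX benchmarks [2] bracket the signal among homogeneous slabs, and their current version [3] uses radioactive nuclei to constrain the slab half-height. A 2026 analysis of AMS-02 data [4] finds that this height alone leaves a $^{+60\%}_{-35\%}$ uncertainty on the signal. It too assumes a uniform diffusion coefficient and a constant wind.

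The real halo need not have this form. Maurin, Taillet and Combet [5] pointed out that different vertical profiles can give the same secondaries and different dark matter signals. They compared constant and linear winds and left the general question open. Other particular models were examined in [6–8], with effects ranging from a few per cent upward, while slow-diffusion discs [9] and giant halos [10] widen the possibilities further. It is also well known that the residence time inferred from $^{10}$Be depends on the model [11–13]. To our knowledge, none of this work bounds the signal over all profiles.

We derive such bounds here. The method draws on three classical ideas: Thomson's principle for electrical networks [14], the concavity of an effective resistance [15], and the representation of a convex decreasing function as a mixture of triangles [16]. The new step is to apply them to the probability that a particle born in the halo reaches the disc. The signal is linear in this probability, and the survival of $^{10}$Be is bounded below by a concave functional of it.

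Section 2 introduces the framework and three classes of models. Section 3 derives the bounds and examines their optimality. Section 4 applies them to exclusion limits and to $I_\phi$, and section 5 treats the dependence on the halo model. Section 6 concludes.

## 2. The propagation framework

### 2.1 Secondary nuclei and the dark matter source

We adopt the thin-disc vertical model used to measure the halo size [17], but let its coefficients be free functions of height. The Galaxy is symmetric about $z=0$, where the gas and the observer lie. At fixed rigidity, the density of a species obeys

$$-(KN')'+(VN)'+(a+\lambda)N=q(z),\qquad 0<z<L, \tag{2.1}$$

with

$$N(L)=0,\qquad J(0^+)+bN(0)=S,\qquad J=-KN'+VN. \tag{2.2}$$

Here $\lambda$ is the decay rate in the Galactic frame and $q$ is the halo source. The production rate in the disc, per unit area and per side, is $S$. Destruction in the disc is described by $b=\Sigma v\sigma_{\rm inel}$, with $\Sigma$ the gas column on one side.

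The height $L$ is finite but arbitrary. The diffusion coefficient $K(z)$ is piecewise continuous and lies between two positive constants. The wind $V(z)\ge0$ is bounded and non-decreasing, and the bounded function $a(z)\ge0$ describes any further loss in the halo.

These functions may depend on rigidity in any way. At a given rigidity they are common to all species. This is the usual relativistic approximation: at 20 GV the velocities of $\bar p$, $^9$Be and $^{10}$Be agree to within 1%. As in the antiproton calculation of [1], we neglect energy redistribution, and we return to it in section 5.2.

Define

$$M(z)=\exp\int_0^z\frac{V}{K}\,dz',\qquad P=KM,\qquad N=M\varphi .$$

Then $J=-P\varphi'$, and (2.1) becomes

$$-(P\varphi')'+(a+\lambda)M\varphi=q. \tag{2.3}$$

Let $\varphi_\lambda$ solve (2.3) with $q=0$, $\varphi_\lambda(0)=1$ and $\varphi_\lambda(L)=0$. The flux into the halo per unit density in the disc is $Y_\lambda=-(P\varphi_\lambda')(0)$. Since (2.3) is the Euler–Lagrange equation of a positive quadratic form,

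$$Y_\lambda=\min_{\varphi(0)=1,\ \varphi(L)=0}\int_0^L\left[P\varphi'^2+(a+\lambda)M\varphi^2\right]dz. \tag{2.4}$$

From now on $\lambda$ denotes the decay rate of $^{10}$Be. The local densities of the two isotopes are

$$N_9=\frac{S_9}{Y_0+b_9},\qquad N_{10}=\frac{S_{10}}{Y_\lambda+b_{10}}. \tag{2.5}$$

The quantities $S$ and $b$ follow from local parent fluxes, nuclear cross sections and the gas column. The two densities therefore determine $Y_0$ and $Y_\lambda$ without any assumption on the shape of the halo. We express these data as

$$\Lambda=\frac{Y_0}{\lambda},\qquad f=\frac{Y_0}{Y_\lambda}\in(0,1). \tag{2.6}$$

Thus $\Lambda$ is a length, and $f$ is the surviving fraction of $^{10}$Be corrected for spallation.

The dark matter source is $q=q_\odot\,\eta(z)$, with $\eta(0)=1$ and

$$q_\odot=\frac12\langle\sigma v\rangle\left(\frac{\rho_\odot}{m_\chi}\right)^2\frac{dN_{\bar p}}{dE}.$$

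Write $w\equiv\varphi_0$, which is the probability that a stable particle at height $z$ reaches the disc. Multiply (2.3) for antiprotons by $w$ and integrate by parts twice. Using (2.2), we find $(Y_0+b_{\bar p})N(0)=S_{\bar p}+\int wq\,dz$. Hence

$$\phi_b=\frac{v}{4\pi}\frac{S_{\bar p}}{Y_0+b_{\bar p}},\qquad 
\phi_s=\frac{v}{4\pi}\frac{q_\odot H}{Y_0+b_{\bar p}},\qquad 
H\equiv\int_0^Lw\,\eta\,dz. \tag{2.7}$$

All models with the same $Y_0$ have the same background. Their signals differ only through the effective height $H$. Our task is to minimize $H$ at fixed $\Lambda$ and $f$. We set $\eta=1$ until section 5.

### 2.2 The three benchmark classes

We consider three nested classes. In each of them $L$ and $a(z)$ are free.

| Class | $K(z)$ | $V(z)$ | Examples |
|---|---|---|---|
| **Static** | non-decreasing | zero | slab, two-halo, slow disc, exponential profile |
| **Wind** | non-decreasing | non-negative, non-decreasing | the above with constant or linear winds |
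| **General** | arbitrary | non-negative, non-decreasing | halos with diffusion barriers |

*Table 1. The three classes of propagation models.*

A non-decreasing $K$ is expected if magnetic turbulence weakens away from the disc.

The reference model is the homogeneous slab, with constant $K$ and $V=a=0$. It has $w=1-z/L$, $Y_0=K/L$ and $Y_\lambda=\sqrt{K\lambda}\coth(L\sqrt{\lambda/K})$. The data select a unique slab, whose half-height $L_{\rm slab}$ satisfies

$$f=\frac{\tanh\sqrt{L_{\rm slab}/\Lambda}}{\sqrt{L_{\rm slab}/\Lambda}},\qquad H_{\rm slab}=\frac{L_{\rm slab}}{2}. \tag{2.8}$$

## 3. Minimal antiproton fluxes from radioactive clocks

### 3.1 An inequality for the surviving fraction

We first need two properties of $w$. By the maximum principle, $w>0$ on $[0,L)$. The function $g=-Pw'$ satisfies $g'=-aMw\le0$, with $g(0)=Y_0$ and $g(L)>0$. It follows that

$$\nu\equiv-w'=\frac{g}{KM}$$

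is a probability density on $(0,L)$, and that

$$P\le Y_0/\nu. \tag{3.1}$$

Next let $u=Mw$, so that $-Ku'=g-Vu$. We use that $g$ is non-increasing, $V$ is non-decreasing and $(1/M)'=-V/(KM)$:

$$V(z)u(z)=V(z)M(z)\int_z^L\frac{g\,dz'}{KM}\le g(z)M(z)\int_z^L\frac{V\,dz'}{KM}=g(z)\left[1-\frac{M(z)}{M(L)}\right].$$

Thus $u'\le0$. Since $u(0)=1$,

$$1/M\ge w. \tag{3.2}$$

We now eliminate $a$. Put $\varphi=w\psi$ in (2.4), and use

$$P\varphi'^2=Pw^2\psi'^2+Pw'(w\psi^2)'.$$

Integrate the last term by parts. The boundary term at $L$ vanishes, because $w$ has a simple zero there and $\varphi^2=o(L-z)$. Since $(Pw')'=aMw$, we obtain

$$Y_\lambda=Y_0+\min_{\psi(0)=1}\int_0^Lw^2\left[P\psi'^2+\lambda M\psi^2\right]dz. \tag{3.3}$$

Consider the auxiliary equation (2.3) with the same $M$, with $a=0$, and with $P$ replaced by $\tilde P=Y_0/\nu$. It has the same $w$ and the same $Y_0$. Equations (3.1) and (3.3) then give $\tilde Y_\lambda\ge Y_\lambda$.

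Let $j=-\tilde P\tilde\varphi_\lambda'/\tilde Y_\lambda$ be the normalized current of the auxiliary problem. It obeys $j(0)=1$ and $j'=-\lambda M\tilde\varphi_\lambda/\tilde Y_\lambda$. By (2.4),

$$\int_0^L\left[\frac{j^2}{\tilde P}+\frac{j'^2}{\lambda M}\right]dz
=\frac{1}{\tilde Y_\lambda^2}\int_0^L\left[\tilde P\tilde\varphi_\lambda'^2+\lambda M\tilde\varphi_\lambda^2\right]dz=\frac1{\tilde Y_\lambda}.$$

Multiplying by $Y_0$, we conclude that some function $j$ with $j(0)=1$ satisfies

$$f\ \ge\ \int_0^L\nu j^2\,dz+\Lambda\int_0^L\frac{j'^2}{M}\,dz. \tag{3.4}$$

Without wind, $1/M=1$. With wind, (3.2) lets us replace $1/M$ by $w$. In either case the right-hand side is then affine in $w$ at fixed $j$. We can therefore decompose $w$ into elementary profiles and treat each one separately.

### 3.2 Minimal fluxes for the three benchmark classes

Below, $\ell$ is the height of an elementary profile, $s=\ell/\Lambda$, and $\langle\cdot\rangle$ is the average over a probability measure $\pi(d\ell)$ on $(0,L]$.

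**The General class.** Take $\pi(d\ell)=\nu(\ell)\,d\ell$. Then $w(z)=\langle\theta(\ell-z)\rangle$ is a mixture of steps, and $H=\langle\ell\rangle$. Equations (3.2) and (3.4), followed by the Cauchy–Schwarz inequality, give

$$f\ge\left\langle j(\ell)^2+\Lambda\int_0^\ell j'^2dz\right\rangle\ge\left\langle j(\ell)^2+\frac{[1-j(\ell)]^2}{s}\right\rangle .$$

Minimizing over the value $j(\ell)$ yields $f\ge\langle F_G(s)\rangle$, where

$$F_G(s)=\frac1{1+s}. \tag{3.5}$$

**The Static class.** If $K$ is non-decreasing, then $\nu=g/(KM)$ is non-increasing, with or without wind. Set $\nu=0$ beyond $L$ and take $\pi(d\ell)=-\ell\,d\nu(\ell)$, including the jump at $L$. This measure has total mass $\int\nu\,dz=1$, and

$$\nu(z)=\left\langle\frac{\theta(\ell-z)}{\ell}\right\rangle,\qquad w(z)=\left\langle\left(1-\frac z\ell\right)_+\right\rangle,\qquad H=\frac{\langle\ell\rangle}2. \tag{3.6}$$

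For $V=0$, we discard the contribution of $z>\ell$ to the second integral in (3.4). With $\zeta=z/\ell$,

$$f\ge\left\langle\int_0^1\left[j^2+\frac1s\,j_\zeta^2\right]d\zeta\right\rangle .$$

The inner integral is a positive quadratic form. Subject to $j(0)=1$, it is minimized by $j=\cosh[\sqrt s(1-\zeta)]/\cosh\sqrt s$, and its minimum is $-j_\zeta(0)/s$. Hence $f\ge\langle F_S(s)\rangle$, where

$$F_S(s)=\frac{\tanh\sqrt s}{\sqrt s}=\sum_{k\ge0}\frac{2}{s+(k+\frac12)^2\pi^2}. \tag{3.7}$$

**The Wind class.** The decomposition (3.6) still applies. Using (3.2) in (3.4),

$$f\ge\left\langle\int_0^1\left[j^2+\frac{1-\zeta}s\,j_\zeta^2\right]d\zeta\right\rangle .$$

The Euler–Lagrange equation is $[(1-\zeta)j_\zeta]_\zeta=sj$. Its regular solution is the modified Bessel function $j=I_0(2\sqrt{s(1-\zeta)})/I_0(2\sqrt s)$, and the minimum is again $-j_\zeta(0)/s$. Hence $f\ge\langle F_W(s)\rangle$, where

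$$F_W(s)=\frac{I_1(2\sqrt s)}{\sqrt s\,I_0(2\sqrt s)}=\sum_{k\ge1}\frac1{s+x_k^2/4}, \tag{3.8}$$

and the $x_k$ are the positive zeros of $J_0$.

The partial fractions show that each $F$ is strictly convex and decreases from 1 to 0. In each class, Jensen's inequality gives

$$f\ge\langle F(\ell/\Lambda)\rangle\ge F(\langle\ell\rangle/\Lambda),\qquad\text{so}\qquad\langle\ell\rangle\ge\ell_*\equiv\Lambda F^{-1}(f). \tag{3.9}$$

Comparing (3.7) with (2.8), we reach our main result.

*Every model that reproduces the data $(\Lambda,f)$ satisfies $H\ge H_{\min}$, where*

$$H_{\min}=\begin{cases}
H_{\rm slab} & \textbf{Static},\\[3pt]
\tfrac12\Lambda\,F_W^{-1}(f) & \textbf{Wind},\\[3pt]
\Lambda\left(1/f-1\right) & \textbf{General}.
\end{cases} \tag{3.10}$$

### 3.3 The largest effect of a wind

We now compare the Wind bound with the slab. Let $U=sF_W(s)$ and $B=sF_S(3s/2)$, and put $y=\sqrt{3s/2}$. The Bessel equation and direct differentiation give, respectively,

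$$sU'+U^2-s=0,\qquad sB'+B^2-s=-\frac s2\left[1-\frac{\tanh y}{y}-\frac{\tanh^2y}{3}\right].$$

The bracket is non-negative, because for $t=\tanh y$,

$$y=\sum_{k\ge0}\frac{t^{2k+1}}{2k+1}\ge\sum_{k\ge0}\frac{t^{2k+1}}{3^k}=\frac{t}{1-t^2/3}.$$

The difference $\Delta=U-B$ therefore satisfies $\Delta'+(U+B)\Delta/s\ge0$. Now $\Delta(0)=0$, and $(U+B)/s$ is bounded near zero. An integrating factor gives $\Delta\ge0$, that is, $F_W(s)\ge F_S(3s/2)$.

Both functions decrease, so $F_W^{-1}(f)\ge\frac23F_S^{-1}(f)$. Thus *every model of the Wind class satisfies*

$$H\ge\tfrac23H_{\rm slab}. \tag{3.11}$$

### 3.4 Optimality, and the absence of a maximal flux

**Static.** The slab attains the bound for all $\Lambda$ and $f$. It is the only minimizer. Equality in Jensen's inequality forces $\nu=g/K$ to be constant, and by monotonicity this forces both $g$ and $K$ to be constant.

**Wind.** Take constant $K$ and $V$, set $a=0$, and let $L\to\infty$. Then $w=e^{-Vz/K}$, $Y_0=V$ and $Y_\lambda(Y_\lambda-V)=K\lambda$. It follows that

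$$H=\frac KV=\Lambda\,\frac{1-f}{f^2}.$$

Since $F_S=1-s/3+O(s^2)$, we have $H_{\rm slab}\simeq\frac32\Lambda(1-f)$ as $f\to1$. The ratio $H/H_{\rm slab}$ tends to $2/3$, so the constant in (3.11) cannot be raised. We do not claim that the Wind line of (3.10) is attained at each fixed $f$. The true infimum lies between that value and $H_{\rm slab}$.

**General.** Set $V=a=0$ and let $K\to\infty$ for $z<\ell_*$. Close the halo with a thin layer for which $\int dz/K=1/Y_0$. Then $w\to\theta(\ell_*-z)$, $H\to\ell_*$ and $Y_\lambda\to Y_0+\lambda\ell_*$. This leaky box reproduces $f$ and attains the bound in the limit.

**No upper bound.** Fix $0<\epsilon<1-f$ and set $V=a=0$. Take an inner zone of height $z_1$ with $K_1=z_1Y_0/(1-\epsilon)$. Above it place a zone of thickness $D$ with $K_2=DY_0/\epsilon$. This model has the required $Y_0$, and it is Static for large $D$. Since $w(z_1)=\epsilon$, it has $H\ge\epsilon D/2$.

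For $^{10}$Be, the flux into the outer zone per unit density is at least $\sqrt{K_2\lambda}$, which diverges with $D$. That zone therefore becomes an absorbing boundary, and

$$\frac{Y_0}{Y_\lambda}\to(1-\epsilon)\,F_S\!\left(\frac{(1-\epsilon)z_1}{\Lambda}\right).$$

As $z_1$ varies, the limit covers the interval $(0,1-\epsilon)$. By continuity, for every large $D$ some $z_1$ reproduces $f$ exactly. Hence $H$ is unbounded at fixed $(\Lambda,f)$, even in the smallest class.

## 4. Exclusion limits and discovery prospects

Inserting (3.10) into (2.7) and (1.1) gives

$$I_\phi\ \ge\ I_\phi^{\min}\equiv\int\phi_b\left(\frac{q_\odot H_{\min}}{S_{\bar p}}\right)^2dE , \tag{4.1}$$

where the integral runs over the rigidities at which $\Lambda$ and $f$ are known. The profile may be chosen separately at each rigidity, so (4.1) is the exact infimum in the Static and General classes. In particular,

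$$I_\phi\ge I_\phi^{\rm slab}\quad(\textbf{Static}),\qquad I_\phi\ge\tfrac49\,I_\phi^{\rm slab}\quad(\textbf{Wind}). \tag{4.2}$$

In [1], a model counts as visible when $I_\phi$ exceeds a critical $\chi^2$ divided by the exposure. If $I_\phi^{\min}$ passes this test, the model is visible for *every* propagation model in the class. The statistical assumptions, including a known background, are those of [1]. Uncertainties in $Y_0$ and $Y_\lambda$ can be included by taking the least favourable point of their confidence region.

The same reasoning applies to any limit obtained by requiring that the signal not exceed an allowed excess in each bin. The slab limit on $\langle\sigma v\rangle$ holds unchanged throughout the Static class, and weakens by at most a factor $3/2$ in the Wind class. Neither statement depends on the annihilation channel, so both cover the bino, wino and higgsino scenarios of [1]. Limits that rely on fitting the spectral shape would need a separate analysis.

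To show the size of the bounds, we evaluate them at a rigidity $\mathcal R=20$ GV. There $^{10}$Be has Lorentz factor 8.64, and its half-life of 1.387 Myr gives $1/\lambda=17.3$ Myr. As stand-ins for measured values, we compute $Y_0$ and $Y_\lambda$ from the SLIM benchmarks of [3], with $K\simeq K_0(\mathcal R/{\rm GV})^\delta$. This is an illustration of the closed forms, not a new fit.

| | MIN | MED | MAX |
|---|---|---|---|
| $L_{\rm slab}$ | 2.56 | 4.67 | 8.40 |
| $\log_{10}(K_0/{\rm kpc^2\,Myr^{-1}})$ | −1.71 | −1.44 | −1.18 |
| $\delta$ | 0.509 | 0.499 | 0.490 |
| $\Lambda$ | 0.605 | 0.599 | 0.590 |
| $f$ | 0.470 | 0.355 | 0.265 |
| $H_{\min}$, **Static** | 1.28 (1.12) | 2.34 (1.73) | 4.20 (2.38) |
| $H_{\min}$, **Wind** | 0.98 (0.89) | 1.89 (1.48) | 3.60 (2.16) |
| $H_{\min}$, **General** | 0.68 (0.67) | 1.09 (1.05) | 1.64 (1.53) |

*Table 2. Lower bounds at 20 GV, with lengths in kpc. The values in parentheses are for $\rho\propto1/r$ and follow from (5.3).*

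For the MED values and an even source, no wind can lower the signal by more than 19%. Removing every condition on $K(z)$ costs a factor 2.15.

## 5. The halo model dependence

### 5.1 The dark matter profile

For a general source $\eta(z)\ge0$, the decompositions of section 3.2 give $H=\langle h(\ell)\rangle$, where

$$h(\ell)=\int_0^\ell\eta\,dz\quad(\textbf{General}),\qquad h(\ell)=\int_0^\ell\left(1-\frac z\ell\right)\eta\,dz\quad(\textbf{Static},\ \textbf{Wind}). \tag{5.1}$$

The constraint $\langle F\rangle\le f$ does not involve $\eta$. For every $\mu\ge0$ we therefore have

$$H\ge\inf_{\ell>0}\left\{h(\ell)+\mu\left[F(\ell/\Lambda)-f\right]\right\}. \tag{5.2}$$

If for some $\mu$ the infimum occurs at $\ell_*$, then $H\ge h(\ell_*)$. In that case the slab remains the exact minimizer in the Static class, and the leaky box in the General class.

A closed form is available whenever $\eta$ is non-increasing. Let

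$$\ell_c=\ell_*+\frac{\Lambda f}{|F'(\ell_*/\Lambda)|}$$

be the zero of the tangent to $F$ at $\ell_*$. Since $F$ is convex and positive,

$$F(\ell/\Lambda)\ge f\,\frac{\ell_c-\min(\ell,\ell_c)}{\ell_c-\ell_*}.$$

Averaging gives $\langle\min(\ell,\ell_c)\rangle\ge\ell_*$. Moreover $h$ is non-decreasing and $h(\ell)/\ell$ is non-increasing, so $h(\ell)\ge\min(\ell,\ell_c)\,h(\ell_c)/\ell_c$. Hence

$$H\ge\frac{\ell_*}{\ell_c}\,h(\ell_c). \tag{5.3}$$

This reduces to (3.10) for $\eta=1$, and it can replace $H_{\min}$ in (4.1).

For $\rho\propto1/r$ we have $\eta=(1+z^2/R_\odot^2)^{-1}$, and we take $R_\odot=8.2$ kpc. With $t=\ell/R_\odot$, the two functions in (5.1) are

$$R_\odot\arctan t\qquad\text{and}\qquad R_\odot\left[\arctan t-\frac{\ln(1+t^2)}{2t}\right].$$

These give the entries in parentheses in table 2. For MED, $\ell_c=14.4$, $12.5$ and $2.77$ kpc in the Static, Wind and General classes.

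The smallest entry is $0.67$ kpc, at $Y_0=0.035$ kpc/Myr. Take $\Sigma=0.1\ {\rm kpc\,cm^{-3}}$ and an antiproton cross section of at most 60 mb per gas atom, so that $b_{\bar p}\le0.006$ kpc/Myr. Then, for any of the three sets of values and any model in the General class,

$$\phi_s(20\ {\rm GV})\ge2.9\times10^{-3}\ {\rm m^{-2}\,s^{-1}\,sr^{-1}}
\left(\frac{\rho_\odot}{0.4\ {\rm GeV\,cm^{-3}}}\right)^2
\left(\frac{100\ {\rm GeV}}{m_\chi}\right)^2
\frac{\langle\sigma v\rangle}{3\times10^{-26}\ {\rm cm^3\,s^{-1}}}\,
\frac{dN_{\bar p}}{dE}. \tag{5.4}$$

### 5.2 Energy changes and three-dimensional structure

Any energy-changing term in the halo can be written as $a_i(z)N_i$, with a rate that depends on the species $i$. The lower bounds on $\phi_s$ remain valid provided that

$$a_9\ge0,\qquad a_{10}\le a_9,\qquad a_{\bar p}\le a_9 .$$

To see this, compare with the model in which all species have the rate $a_9$. The difference of rates acts as a non-negative source, so the true $N_{10}$ and $\phi_s$ are at least their values in that model. The value of $f$ inferred from (2.5) is then at least that model's value, and (3.4) still holds.

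For adiabatic cooling, $a_i=(\alpha_i-1)V'/3$, where $N_i\propto\mathcal R^{-\alpha_i}$ locally. The conditions hold if, at every height, $\alpha_9\ge1$ and the $^{10}$Be and signal spectra are no softer than that of $^9$Be. They can fail near the kinematic endpoint of the signal.

Next let the source vary horizontally, in a horizontally homogeneous medium. Integrating the Green function over a plane gives the one-dimensional Green function. Equation (2.7) thus remains exact if $\eta(z)$ is the average of $\rho^2/\rho_\odot^2$ over that plane, weighted by the Green function. This average depends on the model, and our bounds apply to every model in which it lies above the chosen $\eta$.

For $\rho\propto1/r$, the average over a circle of radius $d$ centred above the Sun is

$$R_\odot^2\left[(R_\odot^2+z^2)^2+d^4-2d^2(R_\odot^2-z^2)\right]^{-1/2}.$$

It exceeds the value at the centre for $0<d^2<2(R_\odot^2-z^2)$, which means out to about 11 kpc near the disc. This suggests that the profile of section 5.1 is conservative for halos a few kpc high. We have not proved this for arbitrary horizontal diffusion.

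Finally, part of the result survives without any symmetry. Let $\mathcal L$ be any three-dimensional transport operator at fixed rigidity with a non-negative Green function. It may include a thick gas disc, a local bubble and anisotropic diffusion, and it includes the spallation of $^{10}$Be.

Let $N_0$ be the density that $^{10}$Be would have if it were stable. Subtracting $(\mathcal L+\lambda)N_{10}=S_{10}$ from $\mathcal LN_0=S_{10}$ gives

$$\mathcal L\,(N_0-N_{10})=\lambda N_{10}.$$

The decaying nuclei thus act as a calibration source spread through the halo. Antiprotons are destroyed less often than beryllium, so their density satisfies $N_\chi\ge\mathcal L^{-1}q$. Comparing the two sources point by point,

$$N_\chi(\odot)\ge\kappa\,\frac{q_\odot}{\lambda}\left[\frac{N_0}{N_{10}}-1\right]_\odot,\qquad 
\kappa=\inf_{\vec x}\frac{q(\vec x)/q_\odot}{N_{10}(\vec x)/N_{10}(\odot)}. \tag{5.5}$$

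The local value of $N_0$ follows from $^9$Be if the two isotopes have proportional sources and equal spallation rates. The factor $\kappa$ equals one when the ratio of $^{10}$Be to the dark matter source is nowhere larger than at the Sun. It is not measured, so (5.5) is a conditional bound.

## 6. Conclusions

We have replaced the choice of a propagation benchmark by a minimization over all vertical profiles compatible with one stable and one radioactive secondary. For an even source, the homogeneous slab is the exact minimizer among windless halos whose diffusion coefficient does not decrease with height. Winds can remove at most one third of the signal. An arbitrary diffusion coefficient cannot push it below the leaky-box value.

These results turn the visibility parameter of [1] into a guarantee over whole classes of models. They also show that the two ends of the MIN–MAX range [2, 3] have different standing. A minimal flux survives when the slab assumption is dropped, whereas $^9$Be and $^{10}$Be at a given rigidity set no maximal flux.

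The optimal statements concern vertical transport with a thin gas disc. For a falling dark matter profile we have explicit bounds that need not be attained, and for general three-dimensional transport we have the conditional bound (5.5). We have not refitted the antiproton data or derived new neutralino mass limits. Measurements of the beryllium isotopes above 10 GV, together with better production cross sections, would supply the inputs $\Lambda$ and $f$ directly.
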